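\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{enumerate}
\usepackage[left=30mm,right=30mm,top=20mm,bottom=20mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{remark}{Remark}
\newtheorem*{mainA}{Theorem \ref{thm:hamming}}
\newtheorem*{mainB}{Theorem \ref{thm:magnitude}}
\newtheorem*{mainC}{Theorem \ref{thm:every}}

\newcommand{\one}{\mathbf{1}}
\newcommand{\nn}{n_{\geq 0}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\mr}{mr}
\DeclareMathOperator{\Bin}{Bin}

\title{The strength of inertia bounds in coding theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
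We determine how well the weighted inertia bound can bound error-correcting codes. For every length $n$, alphabet size $q$ and minimum distance, the optimal inertia bound equals the code-anticode bound up to a factor polynomial in $n\ln q$. Hence no choice of weights improves on this elementary bound in the exponent, and the inertia bound is exponentially far from tight at every relative distance. We also find its exact exponent at all distances for constant-weight codes, for the city block metric and for the Lee metric over even alphabets, and at small relative distances for Cartesian powers of all trees, distance-regular graphs and Abelian Cayley graphs. For these Cartesian powers the exponent is a Legendre transform of the logarithm of Leinster's magnitude function. Finally, we prove an exponential gap at small relative distances for the Cartesian powers of every nontrivial connected graph. The results also hold for the Lov\'asz number and for the complex Haemers bound. They all come from one certificate, a contour integral of a quotient of two exponential distance matrices.
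\end{abstract}

\section{Introduction}

Spectral graph theory offers two basic ways to bound the independence number $\alpha(\Gamma)$ of a graph $\Gamma$. The ratio bound uses the extreme eigenvalues, and optimizing its weights leads to the Lov\'asz number $\vartheta(\Gamma)$, the value of a semidefinite program \cite{Lovasz79}. The inertia bound uses only the signs of the eigenvalues. Call a Hermitian matrix $B$ a \emph{weighted adjacency matrix} of $\Gamma$ if $B_{xy}=0$ unless $xy$ is an edge, and let $\nn(B)$ count its non-negative eigenvalues.

\begin{theorem}[Weighted inertia bound \cite{Cvetkovic,CF}]\label{thm:inertia}
Every weighted adjacency matrix $B$ of $\Gamma$ satisfies $\alpha(\Gamma)\le \nn(B)$.
\end{theorem}

The minimum over all $B$ is denoted by $\nn(\Gamma)$. This optimization is not convex, and for a long time it was not known whether it always gives $\alpha(\Gamma)$. Sinkovic \cite{Sinkovic} showed that real weights do not, and Kwan and Wigderson \cite{KW} found the first large gaps. Tang, Zhang and Elphick \cite{TZE} showed that $\nn(\Gamma)$ is unbounded even when $\alpha(\Gamma)=2$. Chen and Zhang \cite{CZ} improved this result and determined the order of $\nn$ for dense random graphs. On the other hand, Ihringer \cite{Ihringer} observed that $\nn(\Gamma)$ can be smaller than $\vartheta(\Gamma)$ by a power of the number of vertices. A limitation of the ratio bound therefore need not be a limitation of the inertia bound.

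A main motivation for studying these bounds is coding theory. The $k$-th power $\Gamma^k$ joins two distinct vertices when their distance in $\Gamma$ is at most $k$, so $\alpha_k(\Gamma)=\alpha(\Gamma^k)$ is the size of a largest code of minimum distance at least $k+1$. Abiad, Coutinho and Fiol \cite{ACF} introduced an inertia-type bound on $\alpha_k(\Gamma)$, whose weights are polynomials in the adjacency matrix. It is never smaller than $\nn(\Gamma^k)$, see \cite{GMP}. Together with its ratio-type companion it forms the eigenvalue method of Abiad, Peters and Ravagnani \cite{APR}, which has improved known bounds in the city block, Lee and sum-rank metrics. Moreover, on the \emph{complements} of the powers of the hypercube the inertia bound is exact, as shown by Huang, Klurman and Pohoata \cite{HKP}.

Recently Abiad, van de Berg and Mattheus \cite{ABM} showed that inertia bounds can fail on graph powers. For $k\ge3$ they used random Cayley graphs to obtain graphs $\Gamma$ of order $N$ with $\alpha_k(\Gamma)=2$ and $\nn(\Gamma^k)\ge N^{1/(2k)-o(1)}$. They contrasted this with the successes in coding theory and asked when the bound performs well. Their examples do not say what optimal weights can achieve on the graphs that define codes.

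In this paper we answer that question. Let $H(n,q)$ be the Hamming graph, and let $\omega_q(n,k)$ be the clique number of $H(n,q)^k$, that is, the size of a largest \emph{anticode} of diameter at most $k$. It was determined by Ahlswede and Khachatrian \cite{AK}. Delsarte's code-anticode bound \cite{Delsarte} states that $\alpha_k(H(n,q))\le q^n/\omega_q(n,k)$. It contains the sphere-packing and Singleton bounds.

\begin{mainA}
There is an absolute constant $c>0$ such that for all $q\ge2$ and $1\le k<n$, with $\omega=\omega_q(n,k)$,
\[
\frac cn\cdot\frac{q^n}{\omega}\ \le\ \nn\big(H(n,q)^k\big)\ \le\ (1+\ln\omega)\,\frac{q^n}{\omega}.
\]
\end{mainA}

It follows that for every $q$ and every relative distance in $(0,1)$ the inertia bound is exponentially far from tight (Corollary~\ref{cor:rate}). Corollary~\ref{cor:johnson} is the analogue of Theorem~\ref{thm:hamming} for constant-weight codes. We also get explicit Cayley graphs with $\alpha_k(\Gamma)=2$ and $\nn(\Gamma^k)=\Omega(N^{0.08})$, where the exponent does not depend on $k$ (Corollary~\ref{cor:two}).

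Many other metrics of coding theory are distances in the $n$-fold Cartesian product $G_n=G\,\square\cdots\square\, G$ of a fixed graph $G$. Complete graphs, paths, cycles and bilinear forms graphs give the Hamming, city block, Lee and sum-rank metrics, respectively. Let
\[
Z(z)=\big(z^{d(x,y)}\big)_{x,y\in V(G)}\qquad\text{and}\qquad M(s)=\one^{\mathsf T}Z(s)^{-1}\one .
\]
The function $M$ is Leinster's \emph{magnitude} of $G$ \cite{Leinster}. It turns out to govern the inertia bound.

\begin{mainB}
Let $G$ be a connected graph on at least two vertices.
\begin{enumerate}[(a)]
\item If $G$ is a path or an even cycle, then for all $0<\delta<\diam G$,
\[
\lim_{n\to\infty}\frac1n\ln\nn\big(G_n^{\lfloor\delta n\rfloor}\big)=\sup_{0<s<1}\Big(\frac\delta2\ln s+\ln M(s)\Big).
\]
\item If $G$ is a tree, a distance-regular graph or a Cayley graph of an Abelian group, then there is an $s_0>0$ such that the same formula, with the supremum over $0<s\le s_0$, holds for all sufficiently small $\delta>0$.
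\end{enumerate}
In both cases the limit is attained by covering $G_n$ with balls of radius $\delta n/2$.
\end{mainB}

With no assumption on $G$ we determine the exponent up to an error $O(\delta^2)$. This is accurate enough to separate the inertia bound from the truth.

\begin{mainC}
Let $G$ be a connected graph with $m\ge2$ vertices and average degree $\bar d$. There are $C,\delta_0>0$ such that for each $0<\delta\le\delta_0$, all sufficiently large $n$ and $k=\lfloor\delta n\rfloor$,
\[
\Big|\frac1n\ln\nn(G_n^k)-\ln m+\frac\delta2\ln\frac{2e\bar d}{\delta}\Big|\le C\delta^2
\quad\text{and}\quad
\frac{\nn(G_n^k)}{\alpha_k(G_n)}\ge\exp\Big(\frac{\delta^2\ln(1/\delta)}{10m^3}\,n\Big).
\]
\end{mainC}

All three theorems remain true if $\nn$ is replaced by $\vartheta$ or by Haemers' rank bound over $\mathbb C$, and the lower bounds apply to the inertia-type bound.

The closest earlier result concerns the Lov\'asz number in the binary case. In an unpublished manuscript, described by Bri\"et and Zuiddam \cite{BZ}, Samorodnitsky used orthogonal polynomials to determine $\vartheta(H(n,2)^k)$ up to a factor $2^{o(n)}$. His inequality for low-degree polynomials, combined by duality with the lemmas of Chen and Zhang \cite{CZ}, would also give the case $q=2$ of Corollary~\ref{cor:rate}. We use a vertex-weighted form of those lemmas, which reduces the problem to finding a matrix of small norm that equals $1$ on all pairs at distance at most $k$. Our main contribution is the construction of such a matrix for Cartesian powers, given in Section~\ref{sec:certificate}. Section~\ref{sec:hamming} applies it to the Hamming metric and Section~\ref{sec:general} to the other metrics.

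\subsubsection*{Notation}
We write $d$ for the graph distance, so $d(x,y)=\sum_i d(x_i,y_i)$ in $G_n$, and $G_n^k$ means $(G_n)^k$. The distance-$j$ matrix of $G$ is $A_j$, so $A_0=I$ and $Z(z)=\sum_j z^jA_j$. The subgraph of $\Gamma$ induced on $S$ is $\Gamma[S]$, and $\bar\chi(\Gamma)$ is the least number of cliques that cover its vertices. We use $J$ and $\one$ for the all-ones matrix and vector, $\circ$ for the entrywise product and $\|\cdot\|$ for the operator norm. A bar over a matrix denotes entrywise conjugation, and $X\preceq Y$ means that $Y-X$ is positive semidefinite. The $q$-ary entropy is $h_q(p)=p\ln(q-1)-p\ln p-(1-p)\ln(1-p)$.

\section{A lower bound for all weights}\label{sec:certificate}

We first record where our upper bounds come from. Haemers' bound $\mr(\Gamma)$ is the least rank of a complex matrix $X$ with unit diagonal and with $X_{xy}=0$ for distinct non-adjacent $x,y$ \cite{Haemers}. For such a matrix, $X+X^*-2I$ is a weighted adjacency matrix that is negative definite on $\ker X$. A partition into cliques gives a block diagonal $X$ with all-ones blocks. Together with Lov\'asz' inequality \cite{Lovasz79} this shows that
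\begin{equation}\label{eq:cover}
\nn(\Gamma)\le\mr(\Gamma)\le\bar\chi(\Gamma)\qquad\text{and}\qquad\vartheta(\Gamma)\le\bar\chi(\Gamma).
\end{equation}
Each of our upper bounds on $\nn$ is a bound on $\bar\chi$, and each lower bound comes from Lemma~\ref{lem:norm} below. This is why the results also hold for $\mr$ and $\vartheta$.

\subsection{From inertia to an operator norm}

When $W=I$, the inertia estimate in the next lemma follows from \cite[Lemmas~2.1 and~2.2]{CZ}. We adapt the argument of Chen and Zhang to vertex weights. The idea of rescaling the weighted adjacency matrix appears already in \cite{KW}.

\begin{lemma}\label{lem:norm}
Let $K$ be a complex matrix indexed by $V(\Gamma)$ with $K_{xy}=1$ whenever $x=y$ or $x\sim y$. Let $W=\diag(w)$ with all $w_x>0$, and put $\lambda=\|W^{1/2}KW^{1/2}\|$. Then
\[
\nn(\Gamma)\ge\frac{\tr W}{2\lambda}\qquad\text{and}\qquad\vartheta(\Gamma)\ge\frac{\tr W}{\lambda}.
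\]
\end{lemma}

\begin{proof}
We may assume that $\tr W=1$. Replacing $K$ by the real part of $(K+K^{\mathsf T})/2$ does not increase $\lambda$, so we may also assume that $K$ is real and symmetric. Then
\begin{equation}\label{eq:sandwich}
-\lambda W^{-1}\preceq K\preceq\lambda W^{-1}.
\end{equation}

Let $B$ be a weighted adjacency matrix. For small $\varepsilon>0$ the matrix $B+\varepsilon I$ has exactly $\nn(B)$ positive eigenvalues. For a positive diagonal matrix $D$, let $\Phi(D)$ be the sum of the positive eigenvalues of $D(B+\varepsilon I)D$. The function $\Phi$ is continuous and $\Phi(D)\ge\varepsilon\tr D^2$. It therefore attains a minimum subject to $\prod_xD_{xx}^{w_x}=1$. Fix a minimizer $D$ and write
\[
D(B+\varepsilon I)D=P-Q,\qquad P,Q\succeq0,\quad PQ=0.
\]
Then $P_{xx}>Q_{xx}\ge0$ for all $x$, and $\rank P=\nn(B)$ by Sylvester's law of inertia.

Put $g=\prod_x(P_{xx}/w_x)^{w_x}$, and let $D'$ be diagonal with entries $(gw_x/P_{xx})^{1/2}$. Then $D'D$ satisfies the constraint. Since $D'(P-Q)D'\preceq D'PD'$, the weighted AM-GM inequality gives
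\[
\Phi(D'D)\le\tr(D'PD')=g\le\sum_xP_{xx}=\Phi(D).
\]
By minimality equality holds, so $P_{xx}=gw_x$ for all $x$.

The matrix $K$ equals $1$ on the support of $P-Q$. By \eqref{eq:sandwich} and the Schur product theorem,
\[
P-Q=K\circ P-K\circ Q\preceq\lambda W^{-1}\circ(P+Q)\preceq2\lambda gI.
\]
Thus every eigenvalue of $P$ is at most $2\lambda g$. As $\tr P=g$, we get $\rank P\ge1/(2\lambda)$.

Finally, $\vartheta(\Gamma)$ is the maximum of $\one^{\mathsf T}X\one/\tr X$ over non-zero real $X\succeq0$ that vanish on the edges. Take $X=W(J-K+\lambda W^{-1})W$. It vanishes on the edges and has trace $\lambda$. Moreover $X\succeq WJW\succeq0$, so $\one^{\mathsf T}X\one\ge1$.
\end{proof}

\subsection{Certificates for Cartesian powers}

We will obtain $K$ by extracting a coefficient from a tensor power. This idea is borrowed from Friedgut's work on $t$-intersecting families \cite{Friedgut}, where the entries are truncated polynomials. Here they are rational functions, and we control them on a circle.

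\begin{lemma}\label{lem:contour}
Let $G$ be connected, let $0<r<1$, and let $W=\diag(w)$ be a positive diagonal matrix indexed by $V(G)$. Let $F(z)$ be a matrix of rational functions without poles in $r\le|z|<\infty$ such that
\begin{enumerate}[(i)]
\item $F(1)=J$,
\item $F(z)_{xy}=O(|z|^{d(x,y)})$ as $z\to\infty$, for all $x,y\in V(G)$,
\item $\|W^{1/2}F(z)W^{1/2}\|\le L$ whenever $|z|=r$.
\end{enumerate}
Then for all $n,k$ and all non-empty $S\subseteq V(G_n)$,
\[
\nn\big(G_n^k[S]\big)\ge\frac{\sqrt{1-r^2}}{2}\cdot\frac{r^k}{L^n}\sum_{x\in S}\prod_{i=1}^nw_{x_i}.
\]
\end{lemma}

\begin{proof}
Define
\[
K=\frac1{2\pi \mathrm i}\oint_{|z|=r}\frac{F(z)^{\otimes n}}{z^{k+1}(1-z)}\,dz .
\]
Suppose that $d(x,y)\le k$ in $G_n$. By (ii), the $(x,y)$ entry of the integrand is $O(|z|^{-2})$ at infinity. Its only pole outside the contour is $z=1$, where by (i) the residue is $-1$. Moving the contour to infinity gives $K_{xy}=1$.

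Let $W_n=W^{\otimes n}$. By (iii), the Cauchy--Schwarz inequality and Parseval's identity,
\[
\|W_n^{1/2}KW_n^{1/2}\|\le\frac{L^n}{r^k}\cdot\frac1{2\pi}\int_0^{2\pi}\frac{d\theta}{|1-re^{\mathrm i\theta}|}\le\frac{L^n}{r^k\sqrt{1-r^2}} .
\]
Now apply Lemma~\ref{lem:norm} to the principal submatrices of $K$ and $W_n$ indexed by $S$.
\end{proof}

We next construct $F$. Put $w(s)=Z(s)^{-1}\one$, so that the entries of $w(s)$ sum to $M(s)$. Call $r\in(0,1)$ \emph{admissible} for $G$ if $Z(z)$ is invertible for all complex $|z|\le r$, and $w(s)$ has positive entries for all $0\le s\le r^2$. Since $Z(0)=I$, every sufficiently small $r$ is admissible. For admissible $r$ we set
\begin{equation}\label{eq:F}
W=\diag\big(w(r^2)\big)\qquad\text{and}\qquad F(z)=Z(z)\,Z(r^2/z)^{-1}\,W^{-1}.
\end{equation}

\begin{lemma}\label{lem:F}
The matrix $F$ in \eqref{eq:F} has no poles in $r\le|z|<\infty$ and satisfies (i) and (ii). For $|z|=r$ put
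\[
U=W^{1/2}F(z)W^{1/2},\qquad Y=W^{1/2}Z(\bar z),\qquad T=Z(z)WZ(\bar z).
\]
Then
\begin{equation}\label{eq:defect}
U=\overline Y\,Y^{-1}\qquad\text{and}\qquad U^*U=I+(Y^*)^{-1}\big(\overline T-T\big)Y^{-1}.
\end{equation}
In particular, $U$ is unitary whenever $T$ is real.
\end{lemma}

\begin{proof}
If $|z|\ge r$, then $|r^2/z|\le r$, so there are no poles. Since $Z(1)=J$ and $Z$ is symmetric, $F(1)=\one\, w(r^2)^{\mathsf T}W^{-1}=J$.

Near $t=0$ we have $Z(t)^{-1}=\sum_{j\ge0}(I-Z(t))^j$. By the triangle inequality, every monomial in the $(u,y)$ entry of $(I-Z(t))^j$ has degree at least $d(u,y)$. Hence $(Z(t)^{-1})_{uy}=O(|t|^{d(u,y)})$ as $t\to0$. As $z\to\infty$ we obtain
\[
F(z)_{xy}=\sum_uO\big(|z|^{d(x,u)-d(u,y)}\big)=O\big(|z|^{d(x,y)}\big),
\]
again by the triangle inequality.

On the circle $|z|=r$ we have $r^2/z=\bar z$, which gives $U=\overline Y\,Y^{-1}$. The second identity follows from $Y^*Y=T$ and $\overline Y^{\,*}\,\overline Y=\overline T$.
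\end{proof}

\begin{theorem}\label{thm:lower}
Let $G$ be a tree, or a connected graph whose distance matrices commute. If $r$ is admissible, then for all $n$ and $k$,
\[
\nn(G_n^k)\ge\frac{\sqrt{1-r^2}}2\,r^k\,M(r^2)^n .
\]
If the distance matrices commute, then $\nn(G_n^k[S])$ is at least $|S|/|V(G_n)|$ times this bound, for every non-empty $S\subseteq V(G_n)$.
\end{theorem}

\begin{proof}
We show that $T$ is real for all $|z|=r$, so that Lemma~\ref{lem:contour} applies with $L=1$.

Suppose that the $A_j$ commute. They then commute with $J=\sum_jA_j$, so they have constant row sums and $W$ is a multiple of $I$. Thus $\overline T=Z(\bar z)WZ(z)=T$. As the weights are constant, both assertions follow in this case.

Suppose that $G$ is a tree, with diagonal degree matrix $\Delta$. If $x\ne y$, then exactly one neighbour of $x$ is closer to $y$, and the others are further away. This gives the known formula (see \cite{BLP})
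\begin{equation}\label{eq:tree}
Z(z)^{-1}=\frac{I-zA_1+z^2(\Delta-I)}{1-z^2},\qquad\text{and so}\qquad w_x(s)=\frac{1-(\deg x-1)s}{1+s}.
\end{equation}
Hence $Z(z)^{-1}$ is a scalar multiple of $z^{-1}I+z(\Delta-I)-A_1$. For $z=re^{\mathrm i\theta}$ the imaginary part of this matrix is
\[
-\frac{\sin\theta}r\big(I-r^2(\Delta-I)\big)=-\frac{(1+r^2)\sin\theta}{r}\,W .
\]
We can therefore write $Z(z)^{-1}=a(X+\mathrm ibW)$, with $a\in\mathbb C$, $b\in\mathbb R$ and $X$ a real matrix. Then
\[
T^{-1}=|a|^2(X-\mathrm ibW)W^{-1}(X+\mathrm ibW)=|a|^2\big(XW^{-1}X+b^2W\big)
\]
is real, and so is $T$.
\end{proof}

The distance matrices commute in every distance-regular graph, and in every connected Cayley graph of an Abelian group.

\section{The weighted inertia bound in the Hamming metric}\label{sec:hamming}

For $G=K_q$ the matrix $Z(z)$ has eigenvalues $1+(q-1)z$ and $1-z$. Thus every $r<1/(q-1)$ is admissible, and $M(s)=q/(1+(q-1)s)$. Theorem~\ref{thm:lower} gives
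\begin{equation}\label{eq:beta}
\nn\big(H(n,q)^k[S]\big)\ge\frac{\sqrt{1-r^2}}2\cdot\frac{|S|}{\beta},\qquad\text{where }\beta=\frac{(1+(q-1)r^2)^n}{r^k}.
\end{equation}
By continuity this also holds for $r=1/(q-1)$.

\subsection{The optimal inertia bound matches the code-anticode bound}

It remains to find an anticode of size close to $\beta$. We use a standard estimate.

\begin{lemma}\label{lem:binomial}
There is an absolute constant $c_0>0$ such that $\mathbb P(\Bin(\ell,p)=j)\ge c_0/\sqrt{j+1}$ whenever $\ell\ge1$, $0<p\le\frac12$ and $j=\lfloor\ell p\rfloor$.
\end{lemma}

\begin{proof}
The variance is less than $j+1$. By Chebyshev's inequality, a most likely value has probability $\Omega(1/\sqrt{j+1})$. One such value is $\lfloor(\ell+1)p\rfloor\in\{j,j+1\}$. The probability of $j+1$ divided by that of $j$ is $\frac{(\ell-j)p}{(j+1)(1-p)}\le2$.
\end{proof}

\begin{theorem}\label{thm:hamming}
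There is an absolute constant $c>0$ such that for all $q\ge2$ and $1\le k<n$, with $\omega=\omega_q(n,k)$,
\[
\frac cn\cdot\frac{q^n}{\omega}\ \le\ \nn\big(H(n,q)^k\big)\ \le\ (1+\ln\omega)\,\frac{q^n}{\omega}.
\]
\end{theorem}

\begin{proof}
The translates of a largest anticode, each with weight $1/\omega$, form a fractional clique cover of total weight $q^n/\omega$. The greedy algorithm turns a fractional cover by sets of size at most $\omega$ into a cover that is larger by a factor at most $1+\ln\omega$ \cite{Lovasz75}. The upper bound now follows from \eqref{eq:cover}.

For the lower bound, by \eqref{eq:beta} it suffices to find $0<r\le1/(q-1)$ with
\begin{equation}\label{eq:goal}
1-r^2\ge\frac1n\qquad\text{and}\qquad\omega\ge\frac{c_0\,\beta}{\sqrt{2n}}.
\end{equation}

\emph{Case 1: $k\le2n/q$.} Put $p=k/(2n)$ and define $r$ by $(q-1)r^2=p/(1-p)$. Since $p\le1/q$ we have $r\le1/(q-1)$. Since $k<n$ we have $r^2\le(n-1)/(n+1)$, which gives the first part of \eqref{eq:goal}. Let $j=\lfloor k/2\rfloor=\lfloor np\rfloor$, so that $j+1\le k$. As $1+(q-1)r^2=1/(1-p)$, Lemma~\ref{lem:binomial} gives
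\begin{equation}\label{eq:sphere}
\binom nj(q-1)^j=\beta\,r^{k-2j}\,\mathbb P\big(\Bin(n,p)=j\big)\ge\frac{c_0\,\beta\,r^{k-2j}}{\sqrt k}.
\end{equation}
If $k$ is even, the words of weight $j$ form an anticode and \eqref{eq:goal} follows. If $k$ is odd, take the words with exactly $j$ non-zero symbols among the first $n-1$. This anticode has size
\[
q\binom{n-1}j(q-1)^j\ge\frac q2\binom nj(q-1)^j\ge\frac{c_0\,\beta\, qr}{2\sqrt k}\ge\frac{c_0\,\beta}{\sqrt{2n}},
\]
because $q^2r^2\ge q^2p/(q-1)\ge4p$.

\emph{Case 2: $k>2n/q$.} Now $q\ge3$, and we take $r=1/(q-1)\le\frac12$. With $t=n-k$ we have $\beta=q^n(q-1)^{-t}$. Let $j=\lfloor t/(q-2)\rfloor$ and $\ell=t+2j$. The assumption on $k$ says that $t<k(q-2)/2$, so $2j<k$ and $\ell<n$. Also $0\le\ell-qj<q$, so $j=\lfloor\ell/q\rfloor$. The words with exactly $j$ non-zero symbols among the first $\ell$ have pairwise distance at most $2j+n-\ell=k$. Their number is
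\[
\binom\ell j(q-1)^jq^{n-\ell}=\beta\cdot\mathbb P\big(\Bin(\ell,1/q)=j\big)\ge\frac{c_0\,\beta}{\sqrt n},
\]
which proves \eqref{eq:goal}.
\end{proof}

\begin{remark}
For even $k\le n/q$ the proof has $r^2\le\frac13$. By \eqref{eq:sphere}, the inertia bound then improves on the sphere-packing bound by a factor at most $O(\sqrt k)$, whatever the length.

Since \eqref{eq:beta} holds for all $S$, the lower bound of Theorem~\ref{thm:hamming} also holds for $\frac{q^n}{|S|}\nn(H(n,q)^k[S])$. So it does not help to restrict the code to a subset first, as one does in the Elias--Bassalygo argument.
\end{remark}

The same certificate handles constant-weight codes, which are codes in the Johnson graph $J(n,a)$.

\begin{corollary}\label{cor:johnson}
There are absolute constants $c,C>0$ such that for all $1\le k<a\le n/2$,
\[
\frac cn\cdot\frac{\binom na}{\binom nk}\ \le\ \nn\big(J(n,a)^k\big)\ \le\ Cn^2\,\frac{\binom na}{\binom nk}.
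\]
\end{corollary}

\begin{proof}
The graph $J(n,a)^k$ is induced in $H(n,2)^{2k}$ by the words of weight $a$. The lower bound follows from \eqref{eq:beta} and \eqref{eq:sphere}, with $q=2$, with $2k$ in place of $k$, and with $r$ as in Case~1.

For the upper bound, let $u_i$ consist of $i$ ones followed by $n-i$ zeros, and let $v$ have weight $k$. As $i$ runs from $0$ to $n$, the weight of $u_i+v$ moves from $k$ to $n-k$ in steps of $\pm1$, so it takes the value $a$. Hence some $u_i$ is at Hamming distance $k$ from at least $\binom nk/(n+1)$ words of weight $a$. These words form a clique of $J(n,a)^k$. Cover the vertices greedily by its images under coordinate permutations, as in the proof of Theorem~\ref{thm:hamming}.
\end{proof}

\subsection{The inertia bound is far from tight at every relative distance}

We compare Theorem~\ref{thm:hamming} with two classical bounds.

\begin{theorem}[Elias--Bassalygo and Plotkin bounds, see {\cite[Chapter~5]{vanLint}}]\label{thm:elias}
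Fix $q\ge2$, let $\theta=1-1/q$, and suppose that $k/n\to\delta>0$. Then $\limsup\frac1n\ln\alpha_k(H(n,q))$ is at most $\ln q-h_q\big(\theta-\sqrt{\theta(\theta-\delta)}\big)$ if $\delta<\theta$, and is zero if $\delta\ge\theta$.
\end{theorem}

\begin{corollary}\label{cor:rate}
Fix $q\ge2$ and $0<\delta<1$, and let $k=\lfloor\delta n\rfloor$. Then
\[
\lim_{n\to\infty}\frac1n\ln\nn\big(H(n,q)^k\big)=R_q(\delta):=
\begin{cases}
\ln q-h_q(\delta/2)&\text{if }\delta\le2/q,\\
(1-\delta)\ln(q-1)&\text{if }\delta\ge2/q.
\end{cases}
\]
Moreover, $\limsup\frac1n\ln\alpha_k(H(n,q))<R_q(\delta)$.
\end{corollary}

\begin{proof}
By \eqref{eq:beta}, \eqref{eq:goal} and the upper bound in Theorem~\ref{thm:hamming}, the inertia bound is $q^n/\beta$ up to a factor polynomial in $n$. In Case~1 we have $\beta=\exp(nh_q(k/2n))$, and in Case~2 we have $q^n/\beta=(q-1)^{n-k}$. The two resulting formulas agree at $\delta=2/q$, so the limit is $R_q(\delta)$. Note that $R_q(\delta)>0$.

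For $\delta\le2/q$ the strict inequality follows from Theorem~\ref{thm:elias}. Indeed, $h_q$ is strictly increasing on $[0,\theta]$, and $\theta-\sqrt{\theta(\theta-\delta)}>\delta/2$ when $0<\delta<\theta$.

For $\delta>2/q$, put $n'=\lceil(n-k)/(1-2/q)\rceil$ and $k'=k-(n-n')$. For large $n$ we have $n'\le n$ and $k'\ge1$, and deleting $n-n'$ coordinates shows that $\alpha_k(H(n,q))\le\alpha_{k'}(H(n',q))$. As $k'/n'\to2/q$, the previous paragraph gives
\[
\limsup\frac1n\ln\alpha_k(H(n,q))<\frac{1-\delta}{1-2/q}\,R_q(2/q)=R_q(\delta).\qedhere
\]
\end{proof}

For $k\ge7$ the next statement improves the exponent $1/(2k)$ of \cite{ABM}.

\begin{corollary}\label{cor:two}
Let $k,a\ge1$ and let $\Gamma=H(3ak,2)^{2a}$, a Cayley graph of order $N=2^{3ak}$. Then $\alpha_k(\Gamma)=2$ and $\nn(\Gamma^k)\ge\frac13N^{\gamma}$, where $\gamma=\frac53-\log_23>0.08$.
\end{corollary}

\begin{proof}
With $n=3ak$ we have $\Gamma^k=H(n,2)^{2n/3}$. Antipodal words are non-adjacent in this graph, while the three distances between any three binary words sum to at most $2n$. So $\alpha_k(\Gamma)=2$. The lower bound follows from \eqref{eq:beta} with $r^2=\frac12$.
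\end{proof}

\section{The weighted inertia bound in other metrics}\label{sec:general}

In this section $G$ is a fixed connected graph with $m\ge2$ vertices. We start by showing that the weights $w(s)$, which gave the lower bound, also give good coverings by balls. If $r_0$ is admissible and $0\le s\le r_0^2$, then the identity $Z(s)w(s)=\one$ says that
\[
\pi_{s,x}(u)=w_u(s)\,s^{d(x,u)}
\]
is a probability distribution on $V(G)$ for each vertex $x$. Let $\mu_x(s)$ be the mean of $d(x,u)$ under $\pi_{s,x}$. It is continuous in $s$, and $\mu_x(0)=0$. The next proof is the usual random covering argument of rate-distortion theory.

\begin{lemma}\label{lem:balls}
Let $r_0$ be admissible, let $s_0=r_0^2$, and fix $0<\rho\le\min_x\mu_x(s_0)$. Then $G_n$ can be covered by at most
\[
e^{o(n)}\sup_{0<s\le s_0}\big(s^\rho M(s)\big)^n
\]
balls of radius $\rho n$.
\end{lemma}

\begin{proof}
The \emph{type} of a word records how often each vertex of $G$ occurs in it. There are at most $(n+1)^m$ types, so it suffices to cover the words $x$ of a single type. For large $n$, the intermediate value theorem gives an $s\in(0,s_0]$, depending only on the type, with
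\[
\sum_i\mu_{x_i}(s)=\rho n-m\sqrt n .
\]
Since this sum is at least $\rho n/2$, the number $s$ is bounded below by a positive constant.

Write $w(u)=\prod_iw_{u_i}(s)$. Choose the coordinates $u_i$ independently according to $\pi_{s,x_i}$. The variance of $d(x,u)$ is at most $nm^2/4$. By Chebyshev's inequality, $\rho n-2m\sqrt n\le d(x,u)\le\rho n$ holds with probability at least $\frac34$. Therefore
\[
\frac34\le s^{\rho n-2m\sqrt n}\sum_{u:\ d(x,u)\le\rho n}w(u).
\]
Now draw centres independently from the distribution $w(u)/M(s)^n$. By the last inequality, each centre is within distance $\rho n$ of $x$ with probability at least $p=e^{-O(\sqrt n)}(s^\rho M(s))^{-n}$. By the union bound, $\lceil(1+n\ln m)/p\rceil$ centres cover all words of the given type with positive probability.
\end{proof}

\subsection{The exponent is given by the magnitude}

\begin{theorem}\label{thm:magnitude}
Let $G$ be a connected graph on at least two vertices.
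\begin{enumerate}[(a)]
\item If $G$ is a path or an even cycle, then for all $0<\delta<\diam G$,
\[
\lim_{n\to\infty}\frac1n\ln\nn\big(G_n^{\lfloor\delta n\rfloor}\big)=\sup_{0<s<1}\Big(\frac\delta2\ln s+\ln M(s)\Big).
\]
\item If $G$ is a tree, a distance-regular graph or a Cayley graph of an Abelian group, then there is an $s_0>0$ such that the same formula, with the supremum over $0<s\le s_0$, holds for all sufficiently small $\delta>0$.
\end{enumerate}
In both cases the limit is attained by covering $G_n$ with balls of radius $\delta n/2$.
\end{theorem}

\begin{proof}
We begin with (b). Take any admissible $r_0$, put $s_0=r_0^2$, and let $0<\delta\le2\min_x\mu_x(s_0)$. Every $r\le r_0$ is admissible, so Theorem~\ref{thm:lower} with $r=\sqrt s$ gives the lower bound. A ball of radius $\delta n/2$ is a clique of $G_n^{\lfloor\delta n\rfloor}$, so Lemma~\ref{lem:balls} and \eqref{eq:cover} give the matching upper bound.

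For (a) it now suffices to show that every $r<1$ is admissible, and that $\mu_x(s)\to\frac12\diam G$ as $s\to1$ for every $x$.

Let $G$ be a path. By \eqref{eq:tree}, $Z(z)$ is invertible for $|z|<1$, and the weights are $1/(1+s)$ at the two ends and $(1-s)/(1+s)$ elsewhere. As $s\to1$, the distribution $\pi_{s,x}$ tends to the uniform distribution on the two ends. Hence $\mu_x(s)\to(m-1)/2$.

Let $G$ be the cycle of length $m=2h$. The eigenvalues of the circulant matrix $Z(z)$ are
\[
\sum_{j=0}^{h-1}(z\zeta)^j+\sum_{j=1}^h(z/\zeta)^j=\frac{(1-z^2)(1-\zeta^hz^h)}{(1-z\zeta)(1-z/\zeta)},\qquad\text{where }\zeta^m=1 .
\]
They do not vanish for $|z|<1$. The weights are constant and positive. As $s\to1$, the distribution $\pi_{s,x}$ tends to the uniform distribution, so $\mu_x(s)\to h/2$.
\end{proof}

\begin{remark}
For the city block metric and for the Lee metric with $m$ even, respectively,
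\[
M(s)=\frac{m-(m-2)s}{1+s}\qquad\text{and}\qquad M(s)=\frac{m(1-s)}{(1+s)(1-s^{m/2})}.
\]
Part (b) includes the Lee metric over odd alphabets, and the sum-rank metric with blocks of a fixed size.
\end{remark}

\subsection{The inertia bound is far from tight for every Cartesian power}

For a general graph $G$ the matrix $T$ of Lemma~\ref{lem:F} need not be real. We will see that its imaginary part is $O(r^3)$, which would cost $O(\delta^{3/2})$ in the exponent. The gap we want to prove has order $\delta^2\ln(1/\delta)$, so we first correct the certificate. In this subsection all implied constants depend only on $G$.

\begin{lemma}\label{lem:correct}
For small $r$ and $W=\diag(w(r^2))$, there is a matrix $\widetilde F$ that satisfies the hypotheses of Lemma~\ref{lem:contour} with $L=1+O(r^4)$.
\end{lemma}

\begin{proof}
Let $F,U,Y,T$ be as in Lemma~\ref{lem:F}. All estimates below are uniform on $|z|=r$. Since $W=I+O(r^2)$,
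\[
T=W+(z+\bar z)A_1+(z^2+\bar z^2)A_2+r^2A_1^2+O(r^3).
\]
The displayed terms are real, so $\overline T-T=O(r^3)$. Put $\zeta=r/z$, which has modulus one. Then
\[
\overline T-T=\sum_{a,b}r^{a+b}\big(\zeta^{a-b}-\zeta^{b-a}\big)A_aWA_b .
\]
This is a trigonometric polynomial in $\zeta$ of degree less than $m$, with Hermitian values and with no constant term. We can therefore write
\[
\overline T-T=E(\zeta)+E(\zeta)^*,\qquad\text{where }E(\zeta)=\sum_{j=1}^{m-1}E_j\zeta^j .
\]
Each $E_j$ is a Fourier coefficient of $\overline T-T$, so $E_j=O(r^3)$. In particular $E(r)=O(r^4)$. Define
\[
\widetilde F(z)=F(z)-W^{-1/2}\big(E(r/z)-E(r)\big)W^{-1/2}.
\]
The correction has no pole other than $z=0$, vanishes at $z=1$ and is bounded at infinity. So (i) and (ii) still hold.

On the circle we have $Y=I+O(r)$ and $U=I+O(r)$, and \eqref{eq:defect} gives $U^*U=I+E(\zeta)+E(\zeta)^*+O(r^4)$. The matrix $\widetilde U=W^{1/2}\widetilde F(z)W^{1/2}$ equals $U-E(\zeta)+O(r^4)$. Hence
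\[
\widetilde U^*\widetilde U=U^*U-U^*E(\zeta)-E(\zeta)^*U+O(r^4)=I+O(r^4),
\]
which gives (iii).
\end{proof}

\begin{theorem}\label{thm:every}
Let $G$ be a connected graph with $m\ge2$ vertices and average degree $\bar d$. There are $C,\delta_0>0$ such that for each $0<\delta\le\delta_0$, all sufficiently large $n$ and $k=\lfloor\delta n\rfloor$,
\[
\Big|\frac1n\ln\nn(G_n^k)-\ln m+\frac\delta2\ln\frac{2e\bar d}{\delta}\Big|\le C\delta^2
\quad\text{and}\quad
\frac{\nn(G_n^k)}{\alpha_k(G_n)}\ge\exp\Big(\frac{\delta^2\ln(1/\delta)}{10m^3}\,n\Big).
\]
\end{theorem}

\begin{proof}
Put $\varphi(\rho)=\ln m-\rho\ln(e\bar d/\rho)$. From $Z(s)^{-1}=I-sA_1+O(s^2)$ we get
\[
\ln M(s)=\ln m-\bar ds+O(s^2)\qquad\text{and}\qquad\mu_x(s)=s\deg x+O(s^2).
\]
Apply Lemmas~\ref{lem:contour} and~\ref{lem:correct} with $r^2=\delta/(2\bar d)$. As $n\to\infty$ they give
\begin{equation}\label{eq:low}
\frac1n\ln\nn(G_n^k)\ge\delta\ln r+\ln M(r^2)-O(r^4)-o(1)\ge\varphi(\delta/2)-O(\delta^2)-o(1).
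\end{equation}
For small $\rho$, Lemma~\ref{lem:balls} applies with $s_0=2\rho$. The function $\rho\ln s-\bar ds$ is largest at $s=\rho/\bar d$. Therefore $G_n$ can be covered by
\begin{equation}\label{eq:up}
\exp\big(n(\varphi(\rho)+O(\rho^2)+o(1))\big)
\end{equation}
balls of radius $\rho n$. Taking $\rho=\delta/2$ and using \eqref{eq:cover} proves the first assertion.

For the second we follow the Elias--Bassalygo argument. Let $\eta=\delta^2/(8m^3)$ and $\rho=\delta/2+\eta$. Let $\mathcal C$ be a code in $G_n$ whose distances all exceed $k$, and hence exceed $\delta n$. We claim that a ball of radius $\rho n$, with centre $u$ say, contains at most $1+1/\eta$ codewords.

At most one codeword is within distance $\delta n/2$ of $u$. Suppose that the ball contains $\ell$ codewords at a larger distance. To each such codeword $x$ we assign a set $S_x\subseteq\{1,\dots,n\}\times V(G)$. For every $i$ with $x_i\ne u_i$ it contains one pair $(i,v)$, where $v$ is the neighbour of $u_i$ on a chosen shortest path to $x_i$. Then $\delta n/(2m)\le|S_x|\le n$. For two distinct such codewords $x$ and $y$,
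\[
\delta n<d(x,y)\le d(x,u)+d(u,y)-2|S_x\cap S_y|\le2\rho n-2|S_x\cap S_y|,
\]
so $|S_x\cap S_y|<\eta n$. The Cauchy--Schwarz inequality now gives
\[
2\eta n\ell^2=\frac1{mn}\Big(\frac{\ell\delta n}{2m}\Big)^2\le\sum_{x,y}|S_x\cap S_y|\le\ell n+\eta n\ell^2 .
\]
Thus $\ell\le1/\eta$, as claimed.

For $0<t\le\delta$ we have $\varphi'(t)=-\ln(\bar d/t)\le-\ln(1/\delta)$. The claim and \eqref{eq:up} therefore imply
\[
\frac1n\ln\alpha_k(G_n)\le\varphi(\delta/2)-\eta\ln(1/\delta)+O(\delta^2)+o(1).
\]
Comparing this with \eqref{eq:low} proves the second assertion, provided that $\delta_0$ is small enough.
\end{proof}

\section{Concluding remarks}

In every case where we have found the exponent, an arbitrary Hermitian weighting is asymptotically no better than the adjacency matrix of a partition into cliques. The inertia bound can still be sharp for particular parameters, as the examples in \cite{APR} show, but in these ranges it cannot improve the anticode bound on the rate. The Lov\'asz number shares this limitation. Delsarte's linear program differs from the Lov\'asz number only by non-negativity constraints \cite{Schrijver}. So over every alphabet, those constraints account for all of its exponential gain over the code-anticode bound.

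We have not determined the exponent at large distances for the sum-rank metric, or for the Lee metric over odd alphabets of size at least five. There $Z(z)$ becomes singular inside the relevant disc, and the certificate \eqref{eq:F} no longer applies. For complete graphs this causes no loss, because the first singularity occurs exactly where balls stop being the asymptotically largest anticodes. It would be interesting to know whether the inertia bound can beat every clique cover exponentially in one of the remaining ranges.

Our results also concern the Shannon capacity of $H(n,q)^k$. The Lov\'asz number and the complex Haemers bound are both upper bounds on it, and both have exponent $R_q(\delta)$. We do not know whether the capacity has a smaller exponent, even in the range where $\alpha_k=2$. Finally, Lemma~\ref{lem:norm} relies on positivity, so our method says nothing about Haemers' bound in positive characteristic.

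\end{document}
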